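\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ee}{\varepsilon}

\title{Deterministic Random Walks with Constant Error:\\
A Sharp Volume Growth Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In the rotor-router model, every vertex of a graph passes its chips to its
neighbors in a fixed cyclic order. On the grids $\Z^d$, the number of chips on a
vertex is known to stay within a constant of the number expected under a random
walk. On regular trees it does not. We show that the positive result needs no
structure beyond slow volume growth. Under the usual parity condition, the
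discrepancy is bounded on every bipartite graph whose balls satisfy
$\sum_r (\log\vol(r))^{3/2}/r^2<\infty$. This covers all growth rates
$\exp(r^\alpha)$ with $\alpha<2/3$. The condition is sharp, already for trees of
maximum degree three. Above the threshold, we determine how fast the discrepancy
can grow in time for bounded degrees. We also show that the lamplighter group has
bounded discrepancy in spite of its exponential growth, and that no non-amenable
left-orderable group has.
\end{abstract}

\section{Introduction}

The rotor-router model, or Propp machine, replaces the random choices of a random
walk by a round-robin rule. Each vertex keeps a cyclic list of its neighbors and
a rotor that marks an entry of this list. A chip leaves toward the marked
neighbor, and the rotor advances. Suppose that many chips are placed on a graph
and that each of them moves once per step. The \emph{single vertex discrepancy}
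is the difference between the number of chips on a vertex and the number one
would expect there if all chips had walked at random.

Cooper and Spencer~\cite{CS} discovered that on $\Z^d$ this difference is bounded
by a constant $c_d$. The bound holds at all times and for any number of chips,
provided that they all start on the same side of the bipartition. Cooper, Doerr,
Spencer and Tardos~\cite{CDST} found $c_1\approx2.29$. Doerr and
Friedrich~\cite{DF} showed that $c_2$ is about $7.8$ or $7.3$, depending on the
rotor sequence. All three papers rely on precise information about the transition
probabilities of the grid.

Cooper, Doerr, Friedrich and Spencer~\cite{CDFS} asked whether every graph
behaves in this way, and found that it does not. On a regular tree of degree at
least three, the discrepancy after $T$ steps can be of order $\sqrt T$. For
finite graphs there are many bounds in terms of size, spectral gap or mixing
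time, often motivated by load balancing~\cite{RSW,KKM,SYKY,BKKMU}. Constant
bounds for tori appear in~\cite{FGS,AB}. To our knowledge, no general condition
for constant error on an infinite graph has been available. Such a bound was not
known even for arbitrary subgraphs of $\Z^2$.

In this paper we find such a condition and show that it is the best possible one
in terms of volume. Let $\vol(r)$ be the sum of the degrees in the ball of radius
$r$ around the vertex under consideration. We prove that the discrepancy is
bounded whenever
\begin{equation}\label{eq:test}
   \sum_{r\ge1}\frac{(\log \vol(r))^{3/2}}{r^2}<\infty .
\end{equation}
This holds for all bipartite graphs and all rotor sequences. No symmetry, heat
kernel estimate or degree bound is assumed. It also holds, without a parity
condition, for graphs of bounded degree that have short odd cycles everywhere.
Conversely, for every sufficiently regular growth rate that violates
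\eqref{eq:test}, there is a tree of that growth with unbounded discrepancy.

We also obtain the order of the discrepancy beyond the threshold. Among these
graphs, consider those of bounded degree with $\log\vol(r)=O(r^\alpha)$. The
worst discrepancy up to time $T$ has the following order.
\begin{center}
\begin{tabular}{lccc}
\hline\hline
growth exponent & $\alpha<2/3$ & $\alpha=2/3$ & $2/3<\alpha\le1$\\
\hline
discrepancy & $1$ & $\log T$ & $T^{(3\alpha-2)/(4-2\alpha)}$\\
\hline\hline
\end{tabular}
\end{center}
The results of \cite{CS} and \cite{CDFS} lie at the two ends of this scale.

For a single graph, growth is not the whole story. On a class of graphs that
contains all leafless trees of bounded degree and all Cayley graphs of
left-orderable groups, we determine the discrepancy up to a factor depending only
on the maximum degree. There the rotor sequences may change the constant, as
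in~\cite{DF}, but they never decide whether it is finite. We deduce that bounded
discrepancy on such a Cayley graph forces all bounded harmonic functions to be
constant. In the other direction, we show that the lamplighter group, which grows
exponentially, has a Cayley graph with bounded discrepancy.

Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:forcing} we show
how to prescribe the numbers of chips modulo the degrees, which is the source of
all our lower bounds. Section~\ref{sec:basic} reduces the discrepancy to a sum of
mixed space and time differences of transition probabilities. These differences
are estimated in $\ell^p$ in Section~\ref{sec:smooth}. Letting $p$ approach $1$
at a rate dictated by the volume gives the upper bounds of
Section~\ref{sec:growth}. Matching trees are constructed in
Section~\ref{sec:trees}, and Cayley graphs are treated in
Section~\ref{sec:groups}. The last section collects the results and states what
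remains open.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a connected, locally finite graph with at least two vertices. We
measure the discrepancy at a fixed vertex $o$. We write $x\sim y$ for adjacency
and $|x|$ for the distance from $o$ to $x$, and we put
$\vol(r):=\sum_{|x|\le r}\deg x$. If the degrees are bounded, $\Delta$ denotes
their maximum.

The \emph{rotor sequence} of $x$ is a cyclic ordering
$y_1(x),\dots,y_{\deg x}(x)$ of its neighbors. These sequences are arbitrary and
may differ from vertex to vertex. The rotor of $x$ has a \emph{position} $j$
modulo $\deg x$. The next chip leaving $x$ goes to $y_{j+1}(x)$, and the position
becomes $j+1$. In each step of the \emph{Propp machine}, every chip moves once.
Let $f(x,s)$ be the number of chips on $x$ and $j(x,s)$ the position of its rotor
at time $s$. Thus
\[
   j(x,s+1)\equiv j(x,s)+f(x,s)\pmod{\deg x}.
\]
The \emph{linear machine} starts with the same chips and splits each pile evenly
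among the neighbors. Its (fractional) number of chips $E(x,s)$ is the expected
number of chips in the random walk model.

On a bipartite graph, chips from the two sides never meet, but they share the
rotors. For this reason \cite{CS,CDST,DF} let all chips start on one side. We
call $G$ \emph{admissible} in either of the following two cases.
\begin{itemize}
\item[(A)] $G$ has bounded degree, and for some odd $k$ every vertex lies on a
closed walk of length $k$. All initial configurations are allowed, and we put
$\sigma:=1$.
\item[(B)] $G$ is bipartite. The chips have to start on one side, and we put
$\sigma:=2$.
\end{itemize}
Every Cayley graph is admissible. For fixed rotor sequences, define
\[
   D_T:=\sup\,|f(o,t)-E(o,t)|,
\]
where the supremum runs over all $t\le T$ and all allowed initial configurations
of chips and rotors. Let $D_\infty:=\sup_T D_T$.

Let $(X_t)$ be the simple random walk from $o$, and let $P$ be its transition
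operator. The probability that a chip from $x$ is at $o$ after $t$ random steps
is $h_t(x):=P^t(x,o)$. Hence $h_t=P^t\delta_o$ and
$\Pr(X_t=x)=h_t(x)\deg x/\deg o$. We set $h_t:=0$ for $t<0$ and
\[
   g_t:=h_t-h_{t-\sigma}.
\]
The only general fact about $h_t$ that we need is the Varopoulos--Carne bound
(see \cite[Chapter~13]{LP}), which gives
\begin{equation}\label{eq:VC}
   h_t(x)\le 2\sqrt{\deg o}\;e^{-|x|^2/(2t)}\qquad(t\ge1).
\end{equation}

For a function $g$ on the vertices and a directed edge $(x,y)$, let
\[
   \nabla g(x,y):=g(y)-Pg(x),\qquad |\nabla g|(x):=\sum_{y\sim x}|\nabla g(x,y)|.
\]
Note that $\sum_{y\sim x}\nabla g(x,y)=0$. We use the norms
\[
   \|g\|_p^p:=\sum_x |g(x)|^p\deg x,\qquad
   \|\nabla g\|_p^p:=\sum_{(x,y)}|\nabla g(x,y)|^p .
\]
Every transition operator that is reversible with respect to the degrees is a
contraction for $\|\cdot\|_p$. We write $a\lesssim b$ for $a\le Cb$, and
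$a\asymp b$ if also $b\lesssim a$. The dependence of $C$ is indicated where it
matters.

\section{Forcing Theorem}\label{sec:forcing}

The lower bounds in \cite{CDST,DF,CDFS} rest on the fact that the numbers of
chips can be prescribed modulo the degree. We isolate a property of the graph
that makes this possible.

We say that $G$ has the \emph{unique neighbor property} if for every finite
non-empty set $W$ of vertices, some vertex has exactly one neighbor in $W$. Trees
without leaves have this property: take a child of a vertex of $W$ that is
farthest from $o$. So does the Cayley graph of a left-orderable group for any
finite symmetric generating set $S$. Indeed, if $xs$ is the largest element of
$WS$, then $s=\max S$, and so $x$ is determined.

\begin{thm}[Forcing Theorem]\label{thm:forcing}
Let $G$ be admissible and have the unique neighbor property. Fix $T$ and the
initial rotor positions. For $0\le s<T$, let $W_s$ be the set of all $x$ with
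$|x|\le T-s$ and $|x|\equiv T-s \pmod\sigma$. Then for any integers $\pi(x,s)$
there is an allowed initial configuration with
\[
   f(x,s)\equiv\pi(x,s)\pmod{\deg x}\qquad\text{for all $s<T$ and $x\in W_s$.}
\]
\end{thm}

\begin{proof}
For every finite $W$ and every $b\colon W\to\Z$, the system
$\sum_{y\sim x}q(y)=b(x)$, $x\in W$, has an integer solution $q$. To see this,
take a vertex $y$ whose only neighbor in $W$ is $x$, solve the system on
$W\setminus\{x\}$ by induction, and then adjust $q(y)$.

We start without chips and correct the times $s=0,\dots,T-1$ one after the other.
Chips will only be added on $W_0$. Suppose that all times before $s$ are correct,
and let $b_s:=\pi(\cdot,s)-f(\cdot,s)$ on $W_s$. All neighbors of $W_{u+1}$ lie
in $W_u$. Hence, for $u=s-1,\dots,0$, we can choose $b_u\colon W_u\to\Z$ such
that $\deg y$ divides $b_u(y)$ and
\[
   \sum_{y\sim x}\frac{b_u(y)}{\deg y}=b_{u+1}(x)\qquad(x\in W_{u+1}).
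\]
Let $K$ be an integer so large that $b_u(x)+K\deg x\ge0$ for all $u\le s$ and
$x\in W_u$. Add $b_0(x)+K\deg x$ chips to each $x\in W_0$.

By induction on $u\le s$, this increases $f(x,u)$ by exactly $b_u(x)+K\deg x$ for
$x\in W_u$. Indeed, for $u<s$ this amount is a multiple of $\deg x$, so the new
chips are split evenly and leave the rotor where it was. Thus the earlier times
remain correct, and time $s$ becomes correct.
\end{proof}

\section{The Basic Method}\label{sec:basic}

The quantity that governs the discrepancy is
\[
   S_T:=\sum_{t=0}^{T-1}\|\nabla g_t\|_1 .
\]
It depends on the graph only. To derive it, we start from the decomposition into
single moves used in \cite{CS,DF}. We then attach a potential to each rotor
position, in the spirit of Holroyd and Propp~\cite{HP}, and sum by parts in time.
This replaces the unimodality arguments of \cite{CS,CDST,DF}, which are not
available on a general graph.

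\begin{thm}\label{thm:basic}
Let $G$ be admissible. Then $D_T\le S_T/2$ for all rotor sequences. If $G$ has
bounded degree and the unique neighbor property, then also
$D_T\ge S_T/(2\Delta)$.
\end{thm}

\begin{proof}
In case (B) we may assume that $x$ holds chips at time $s$ only if
$|x|\equiv T-s\pmod 2$, since otherwise $f(o,T)=E(o,T)=0$.

The sum $\sum_x f(x,s)h_{T-s}(x)$ equals $E(o,T)$ for $s=0$ and $f(o,T)$ for
$s=T$. A chip that moves from $x$ to $y$ between times $s$ and $s+1$ changes it
by $\nabla h_{T-s-1}(x,y)$. Define
\[
   \Psi_x(j,g):=\sum_{i=1}^{j}\nabla g(x,y_i(x)).
\]
A full turn of the rotor contributes zero, so $\Psi_x(j,g)$ depends only on $j$
modulo $\deg x$. With $t=T-s-1$ we obtain
\[
   f(o,T)-E(o,T)=\sum_x\sum_{t=0}^{T-1}
   \Big(\Psi_x\big(j(x,T-t),h_t\big)-\Psi_x\big(j(x,T-t-1),h_t\big)\Big).
\]
Put $j(x,s):=j(x,0)$ for $s<0$. Then $j(x,T-t-1)$ may be replaced by
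$j(x,T-t-\sigma)$. Indeed, in case (B) the function $\Psi_x(\cdot,h_t)$ vanishes
unless $|x|\equiv t+1\pmod2$, and such an $x$ holds no chips at time $T-t-2$. Now
subtract $\Psi_x(j(x,0),h_t)$ from both terms and shift the index of the second
by $\sigma$. This gives
\begin{equation}\label{eq:basic}
   f(o,T)-E(o,T)=\sum_{t=0}^{T-1}\sum_x
   \Big(\Psi_x\big(j(x,T-t),g_t\big)-\Psi_x\big(j(x,0),g_t\big)\Big).
\end{equation}
Each summand is, up to sign, a partial sum of the numbers $\nabla g_t(x,y)$,
whose total is zero. So it is at most $|\nabla g_t|(x)/2$ in absolute value.
Since $S_T$ is non-decreasing in $T$, the upper bound follows.

The summand for $(x,t)$ vanishes unless $x\in W_{T-t-1}$. By
Theorem~\ref{thm:forcing}, the positions $j(x,T-t)$ for all these pairs can be
chosen independently of each other, with $j(\cdot,0)$ fixed. Moreover,
\[
   \max_j\Psi_x(j,g_t)-\min_j\Psi_x(j,g_t)\ \ge\ \max_{y\sim x}|\nabla g_t(x,y)|
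   \ \ge\ |\nabla g_t|(x)/\Delta .
\]
So the largest and the smallest value of \eqref{eq:basic} differ by at least
$S_T/\Delta$. One of them has absolute value at least $S_T/(2\Delta)$.
\end{proof}

In particular, under the hypotheses of the lower bound, a change of the rotor
sequences changes $D_T$ by a factor of at most $\Delta$. For later use we note
that $h_t=g_t+g_{t-\sigma}+\cdots$, and hence
\begin{equation}\label{eq:sup}
   S_T\ \ge\ \sum_x\max_{t<T}|\nabla h_t|(x).
\end{equation}

\section{Smoothing in $\ell^p$}\label{sec:smooth}

In $\ell^2$, the spectral theorem shows that a space difference gains a factor
$t^{-1/2}$ and a time difference a factor $t^{-1}$. Their product is summable. In
$\ell^1$, where we need it, this fails in general. We therefore work in $\ell^p$
with $1<p\le2$ and show that each of the two differences costs a factor
$1/\theta$, where
\[
   \theta:=\sqrt{p-1}.
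\]
For fixed $p$, estimates of this kind are due to Stein~\cite{Stein},
Blunck~\cite{Blunck} and Dungey~\cite{Dungey}. The scale $\sqrt{p-1}$ is known
from the continuous-time theorem of Liskevich and Perelmuter~\cite{LiPe}, and
Lemma~\ref{lem:space} is a form of the martingale convexity inequality of Ricard
and Xu~\cite{RX}. We give proofs because the exact dependence on $p$ produces the
exponent in \eqref{eq:test}. Functions in this section are complex valued.

For complex $u,z$ let
\begin{align*}
   R(u,z)&:=|u+z|^p-|u|^p-p|u|^{p-2}\operatorname{Re}(\bar uz),\\
   \Phi(u,z)&:=|z|^2(|u|+|z|)^{p-2},
\end{align*}
with $R(0,z)=\Phi(0,z)=|z|^p$. Then
\begin{equation}\label{eq:taylor}
   \tfrac12\theta^2\,\Phi(u,z)\ \le\ R(u,z)\ \le\ 27\,\Phi(u,z).
\end{equation}
Indeed, the second derivative of $s\mapsto|u+sz|^p$ lies between $p(p-1)$ and $p$
times $|u+sz|^{p-2}|z|^2$. Taylor's formula gives the lower bound, and also the
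upper bound when $|z|\le|u|/2$. For $|z|>|u|/2$ we have
$R\le3(|u|+|z|)^p\le27\Phi$. Since $\nabla g(x,\cdot)$ sums to zero, we have for
every complex $w$
\begin{equation}\label{eq:Rsum}
   \sum_{(x,y)}\big|Pg(x)+w\nabla g(x,y)\big|^p
   =\|Pg\|_p^p+\sum_{(x,y)}R\big(Pg(x),w\nabla g(x,y)\big).
\end{equation}
For $w=1$ the left side equals $\|g\|_p^p$.

\begin{lem}\label{lem:space}
For every $g\in\ell^p$,\quad
$\displaystyle\sum_{s\ge0}\|\nabla P^sg\|_p^2\le 6\,\theta^{-2}\|g\|_p^2$.
\end{lem}

\begin{proof}
Write $u=Pg(x)$ and $z=\nabla g(x,y)$, and let all sums run over the directed
edges. We have $\sum(|u|+|z|)^p\le(3\|g\|_p)^p$. H\"older's inequality,
\eqref{eq:taylor} and \eqref{eq:Rsum} give
\[
   \|\nabla g\|_p^2\le(3\|g\|_p)^{2-p}\sum\Phi(u,z)
   \le6\,\theta^{-2}\|g\|_p^{2-p}\big(\|g\|_p^p-\|Pg\|_p^p\big).
\]
Apply this to $P^sg$, use $\|P^sg\|_p\le\|g\|_p$ in the first factor, and sum
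over $s$.
\end{proof}

For time differences we need Bonami's two-point inequality~\cite{Bonami}. It
states that for real $u,z$,
\[
   \big(|u|^2+\theta^2|z|^2\big)^{p/2}\le\tfrac12\big(|u+z|^p+|u-z|^p\big).
\]
It extends to complex $u,z$, because for given $|u|$ and $|z|$ the right side is
smallest when $\bar uz$ is real, by concavity of $s\mapsto s^{p/2}$. The same
concavity gives $\frac12(|u+wz|^p+|u-wz|^p)\le(|u|^2+|w|^2|z|^2)^{p/2}$. Hence
\begin{equation}\label{eq:twopoint}
   |u+wz|^p+|u-wz|^p\le|u+z|^p+|u-z|^p\qquad\text{for all complex }|w|\le\theta .
\end{equation}
Below, $\|\cdot\|$ is the operator norm on $\ell^p$.

\begin{lem}\label{lem:time}
Let $a_n:=\|(1-P^\sigma)P^n\|$ for $n\ge1$.
\begin{enumerate}
\item[(i)] If $G$ is admissible and has bounded degree, then
$a_n\lesssim1/(\theta n)$. The constant depends only on $\Delta$ and, in case
{\rm(A)}, on $k$.
\item[(ii)] If $G$ is bipartite, then $a_n\lesssim1/(\theta^2n)$ for all $n$, and
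$a_n\lesssim1/(\theta n)$ for $n\ge\theta^{-4}$. The constants are absolute.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $Y$ and $Z$ are commuting operators with $\|Y+wZ\|\le1$ for all
complex $|w|\le\rho$. Cauchy's estimate for the derivative of
$w\mapsto(Y+wZ)^{t+1}$ at zero gives
\begin{equation}\label{eq:cauchy}
   \|ZY^t\|\le\frac1{\rho\,(t+1)} .
\end{equation}

Let $M:=(1+P^\sigma)/2$. Then
\[
   \big(M+w(1-M)\big)g(x)=\sum_yP^\sigma(x,y)
   \Big(\frac{g(x)+g(y)}2+w\,\frac{g(x)-g(y)}2\Big).
\]
The weights $P^\sigma(x,y)\deg x$ are symmetric in $x$ and $y$. So Jensen's
inequality and \eqref{eq:twopoint} show that
\begin{equation}\label{eq:lazy}
   \|M+w(1-M)\|\le1\qquad\text{for }|w|\le\theta .
\end{equation}

(i) Let $m:=k+1$ in case (A) and $m:=2$ in case (B), and let
$\kappa:=\Delta^{-m}$. In both cases $P^m\ge\kappa\cdot1$ and
$P^m\ge\kappa P^\sigma$ entrywise. Hence $P^m=\kappa M+(1-\kappa)N$ with a
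reversible transition operator $N$. By \eqref{eq:lazy}, we can apply
\eqref{eq:cauchy} with $Y=P^m$, $Z=\kappa(1-M)$ and $\rho=\theta$. Taking
$t=\lfloor n/m\rfloor$ proves the claim.

(ii) Put $Q:=P^2$, $L:=1-Q$ and $b(t):=\|LQ^t\|$. Then
$a_n\le b(\lfloor n/2\rfloor)$. The value $(Q+wL)g(y)$ is the average of
$Pg(x)+w\nabla g(x,y)$ over all $x\sim y$. By Jensen's inequality,
$\|(Q+wL)g\|_p^p$ is at most the left side of \eqref{eq:Rsum}. For $|w|\le1$ we
have $\Phi(u,wz)\le|w|\,\Phi(u,z)$. So \eqref{eq:taylor} yields
$R(u,wz)\le R(u,z)$ whenever $|w|\le\theta^2/54$, and then $\|Q+wL\|\le1$. By
\eqref{eq:cauchy},
\[
   K(t):=\theta\,(t+1)\,b(t)\le54/\theta .
\]
This is the first claim.

For the second, we compare $Q$ with $M=1-L/2$. By \eqref{eq:cauchy} and
\eqref{eq:lazy}, $\|LM^i\|\le2/(\theta(i+1))$. Since $Q=M^2-L^2/4$,
\[
   LQ^t=LM^{2t}-\frac14\sum_{i=0}^{t-1}L^3Q^iM^{2(t-1-i)} .
\]
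Let $t\ge4$. For $i\le t/2$, we distribute the three factors $L$ over the power
of $M$ and obtain the bound $O((\theta t)^{-3})$. For $i>t/2$, we attach two of
them to $Q^i$ and one to the power of $M$. This gives the bound
$2\,b(\lfloor t/4\rfloor)^2/(\theta(t-i))$. Altogether,
\[
   K(t)\ \lesssim\ 1+\frac{1+K(\lfloor t/4\rfloor)^2\log t}{\theta^2t}.
\]
Inserting $K\le54/\theta$ on the right shows $K(t)\lesssim\log(t+2)$ for
$t+1\ge\theta^{-4}/8$. Inserting this new bound shows
$K(t)\lesssim1+\log^3(t+2)/\sqrt t\lesssim1$ for $t+1\ge\theta^{-4}/2$. For $t<4$
both bounds are trivial, since $\theta\gtrsim1$ in the stated ranges.
\end{proof}

\section{Volume Growth}\label{sec:growth}

We now return from $\ell^p$ to $\ell^1$. On a set of volume $v$, this costs only
a constant factor if $p-1\le1/\log v$. We therefore use a different $p$ at each
distance from $o$. Let $\varphi(r):=1+\log\vol(r)$.

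\begin{thm}\label{thm:growth}
Let $G$ be admissible, with arbitrary rotor sequences.
\begin{enumerate}
\item[(i)] If \eqref{eq:test} holds, then $D_\infty<\infty$. More precisely, let
$\vol\le v$ for a non-decreasing function $v$ that satisfies \eqref{eq:test}.
Then $D_\infty$ is bounded in terms of $v$ alone in case {\rm(B)}, and in terms
of $v$, $\Delta$ and $k$ in case {\rm(A)}.
\item[(ii)] If $G$ has bounded degree, then
\[
   D_T\ \lesssim\ 1+\sum_{\substack{r\in\{1,2,4,\dots\}\\ r^2\le32\,T\varphi(r)}}
   \frac{\varphi(r)^{3/2}}{r},
\]
with a constant depending only on $\Delta$ and, in case {\rm(A)}, on $k$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:basic} it suffices to bound $S_T$. Since
$\|\nabla g_t\|_1\le4\deg o$, the times $t\le3$ contribute $O(\deg o)$. We split
the vertices into the sets $U_1:=\{|x|\le1\}$ and $U_r:=\{r/2<|x|\le r\}$ for
$r=2,4,8,\dots$. Fix $r$ with $U_r\neq\emptyset$, so that $\vol(r)\ge r/2$. Write
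$\varphi=\varphi(r)$ and $\tau:=r^2/(32\varphi)$. We estimate
$\sum_{x\in U_r}|\nabla g_t|(x)$ separately for early and for late times.

\emph{Early times, $4\le t\le\tau$.} These occur only for $r\ge2$, and then all
neighbors $y$ of $U_r$ have $|y|\ge r/2$. By \eqref{eq:VC}, both $h_t(y)$ and
$h_{t-\sigma}(y)$ are at most
$2\sqrt{\deg o}\,e^{-4\varphi}\le2\sqrt{\deg o}\,\vol(r)^{-4}$. At most $\vol(r)$
directed edges start in $U_r$, and there are at most $r^2$ early times. So they
contribute $O(\deg o/r)$, which is summable over the powers of two.

\emph{Late times, $t>\tau$ and $t\ge4$.} Choose $p:=1+1/\varphi$, so that
$\theta^{-2}=\varphi$. By H\"older's inequality,
\[
   \sum_{x\in U_r}|\nabla g_t|(x)\le\vol(r)^{1-1/p}\,\|\nabla g_t\|_p
   \le e\,\|\nabla g_t\|_p .
\]
Every late time lies in a block $[2n,4n)$, where $n\ge2$ is a power of two and
$n>\tau/4$. In this block,
\[
   g_t=-P^{t-\sigma-n}\,(1-P^\sigma)P^n\delta_o .
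\]
We have $\|\delta_o\|_p\le\deg o$. The Cauchy--Schwarz inequality and
Lemma~\ref{lem:space} therefore give
\begin{equation}\label{eq:block}
   \sum_{t=2n}^{4n-1}\|\nabla g_t\|_p\ \lesssim\ \sqrt{n\varphi}\;a_n\deg o .
\end{equation}
If the degrees are bounded, Lemma~\ref{lem:time}(i) bounds this by
$O(\varphi/\sqrt n)$. The sum over all blocks with $n>\tau/4$ is
$O(\varphi/\sqrt\tau)=O(\varphi^{3/2}/r)$. Late times $t<T$ exist only if
$r^2\le32\,T\varphi$. This proves (ii).

As $\varphi$ is non-decreasing, \eqref{eq:test} is equivalent to the convergence
of $\sum\varphi(r)^{3/2}/r$ over the powers of two. So (i) follows from (ii) in
case (A).

In case (B) we use Lemma~\ref{lem:time}(ii) instead. The blocks with
$n\ge\varphi^2$ contribute $O(\varphi^{3/2}\deg o/r)$ as before. Blocks with
$\tau/4<n<\varphi^2$ exist only if $r^2<128\,\varphi^3$. By \eqref{eq:block} and
the first bound in Lemma~\ref{lem:time}(ii), they contribute
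$O(\varphi^2\deg o/r)$. Since $(\log v(r))^{3/2}/r\to0$, this happens only for
$r$ below a bound depending on $v$. Finally, $\deg o\le v(1)$.
\end{proof}

If $\varphi(r)=O(r^\alpha)$ with $\alpha\le1$, the sum in (ii) ends at
$r=O(T^{1/(2-\alpha)})$. This gives the upper bounds in the table of the
introduction. We record some special cases of (i).

\begin{cor}\label{cor:examples}
The discrepancy is bounded on every bipartite graph of polynomial growth and on
every Cayley graph of polynomial growth. For each $d$ there is one constant that
bounds the discrepancy at all vertices of all connected subgraphs of $\Z^d$,
finite or infinite.
\end{cor}

The last statement covers, for example, all percolation clusters in $\Z^d$.
Case (A) covers the triangular lattice and the Sierpi\'nski gasket graph.

\section{Trees of Prescribed Growth}\label{sec:trees}

In this section we show that neither part of Theorem~\ref{thm:growth} can be
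improved. Let $\psi$ be a concave function on $[0,\infty)$ with $\psi(0)=0$ and
$0<\psi(1)\le1$. Assume that $\psi(r)/r^a$ is non-decreasing on $[1,\infty)$ for
some $a>0$. The main examples are $\psi(r)=r^\alpha$ with $0<\alpha\le1$.

Let $c_i:=2^{1+\lfloor\psi(i)\rfloor}$. The tree $G_\psi$ has a root $o$ with two
children, and each vertex on level $i\ge1$ has $c_i/c_{i-1}\in\{1,2\}$ children.
Thus $c_i$ edges join level $i$ to level $i+1$, all degrees are $2$ or $3$, and
$\varphi(r)\asymp\psi(r)$ for $r\ge1$. Constants in this section may depend
on~$\psi$.

The idea is as follows. The walk moves outward and crosses level $r$ within a
time window of length about $r^2/\psi(r)^{3/2}$. So at some moment, the flow of
probability through this level is at least the reciprocal of this length.

\begin{lem}\label{lem:window}
Let $F_r(t):=\Pr(|X_t|>r)$. For all large $r$ there is a time
$t\lesssim r^2/\psi(r)$ with $t\equiv r-1\pmod2$ and
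\[
   F_r(t+2)-F_r(t)\ \gtrsim\ \psi(r)^{3/2}/r^2 .
\]
\end{lem}

\begin{proof}
Put $v:=\psi(r)/r\le1$ and $w:=(r/v^3)^{1/2}=r^2/\psi(r)^{3/2}$. The slope of
$\psi$ on $[0,2r]$ is at least $a\psi(2r)/(2r)\ge av/2$. Hence
\begin{equation}\label{eq:decay}
   c_l/c_i\le2\cdot2^{-av(i-l)/2}\qquad(l\le i\le2r).
\end{equation}
The process $|X_t|$ is a birth and death chain with conductances $c_i$. Let
$m_i:=c_{i-1}+c_i$, where $c_{-1}:=0$. Let $\tau_i$ be the hitting time of level
$i$. The increments $\xi_i:=\tau_{i+1}-\tau_i$ are independent. During $\xi_i$,
the expected number of visits to a level $l\le i$ is $m_l/c_i$. We also have
$\xi_i^2\le2\sum_{0\le s<\xi_i}(\xi_i-s)$. For $i\le2r$, the Markov property and
\eqref{eq:decay} therefore give
\[
   \Ex\,\xi_i=\sum_{l\le i}\frac{m_l}{c_i}\lesssim\frac1v,\qquad
   \Ex\,\xi_i^2\le2\sum_{l\le i}\frac{m_l}{c_i}\sum_{u=l}^{i}\Ex\,\xi_u
   \lesssim\frac1{v^3}.
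\]
So $\tau_r$ has mean $\bar\tau\lesssim r/v$ and variance $O(w^2)$.

Let $r':=r+\lceil K/v\rceil$ for a constant $K$. For large $r$ we have $r'\le2r$,
since $rv=\psi(r)\to\infty$. The probability that the walk ever returns from
level $r'$ to level $r$ is
\[
   \sum_{i\ge r'}c_i^{-1}\Big/\sum_{i\ge r}c_i^{-1}.
\]
The slope of $\psi$ beyond $r$ is at most $v$, so the denominator is
$\gtrsim2^{-\psi(r)}/v$. In the numerator, the terms with $i\le2r$ add up to
$O(2^{-aK/2}\,2^{-\psi(r)}/v)$ by \eqref{eq:decay}. For $i>2r$ we have
$\psi(i)\ge\psi(r)+(1-2^{-a})\psi(i)$ and $\psi(i)\gtrsim i^a$, so these terms
add up to $o(2^{-\psi(r)})$. We fix $K$ such that the return probability is at
most $1/8$ for all large $r$. Then $\Ex(\tau_{r'}-\tau_r)\lesssim v^{-2}\le w$.

By the inequalities of Chebyshev and Markov, there is a constant $C$ with
$F_r(t)\le1/4$ for $t\le\max(1,\bar\tau-Cw)$ and $F_r(t)\ge3/4$ for
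$t\ge\bar\tau+Cw$. Since $1\le w\le r/v$, one of the $O(w)$ double steps in
between has the required properties.
\end{proof}

\begin{thm}\label{thm:trees}
On $G_\psi$, for all rotor sequences and all $T\ge1$,
\[
   D_T\ \asymp\ 1+\sum_{\substack{r\ge1\\ r^2\le T\psi(r)}}\frac{\psi(r)^{3/2}}{r^2}.
\]
In particular, the discrepancy of $G_\psi$ is bounded if and only if
\eqref{eq:test} holds.
\end{thm}

\begin{proof}
When $r$ doubles, $r^2/\psi(r)$ at least doubles, and the summand changes by a
bounded factor. So replacing $T$ by a constant multiple changes the right side by
a bounded factor. The upper bound is therefore Theorem~\ref{thm:growth}(ii).

By symmetry, $h_t$ has a common value $h_t(i)$ on level $i$, and
$\Pr(|X_t|=i)=m_ih_t(i)/2$. Let $t\equiv r-1\pmod2$. Comparing the two ways of
crossing level $r$ in two steps, we find
\[
   F_r(t+2)-F_r(t)=\frac{c_{r-1}c_r}{2m_r}\,\big(h_t(r-1)-h_t(r+1)\big).
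\]
Each of the $c_{r-1}$ vertices $x$ on level $r$ has a parent and a child. Hence
$|\nabla h_t|(x)\ge|h_t(r-1)-h_t(r+1)|$, and
\[
   \sum_{|x|=r}|\nabla h_t|(x)\ \ge\ F_r(t+2)-F_r(t).
\]
By Lemma~\ref{lem:window} and \eqref{eq:sup}, every large level $r$ with
$Cr^2/\psi(r)<T$ contributes $\gtrsim\psi(r)^{3/2}/r^2$ to $S_T$. Also
$S_T\ge\|\nabla h_0\|_1\gtrsim1$. Since $G_\psi$ has no leaves,
Theorem~\ref{thm:basic} gives $D_T\ge S_T/6$.
\end{proof}

The choice $\psi(r)=r^\alpha$ shows that all entries of the table in the
introduction are attained.

\section{Cayley Graphs}\label{sec:groups}

Condition \eqref{eq:test} is the best one in terms of volume, but an individual
graph may do better. We examine this for Cayley graphs, where the relevant
quantity is how quickly the walk forgets its starting point.

Let $G$ be the Cayley graph of a group $\Gamma$ for a finite symmetric generating
set $S$, with edges $x\sim xs$ and with $o$ the identity. Constants may depend on
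$|S|$. We compute in the convolution algebra $\ell^1(\Gamma)$ and write $|g|_1$
for its norm. If $\mu$ is the uniform distribution on $S$, then $h_t=\mu^t$. Let
\[
   \ee(t):=\max_{s,s'\in S}\,|(s-s')\mu^t|_1 .
\]
This is twice the largest total variation distance at time $t$ between two walks
started at neighbors of $o$. Inversion in $\Gamma$ shows that also
$\ee(t)=\max_{s,s'}|\mu^t(s-s')|_1$. For every $g$ we have
$\|\nabla g\|_1\asymp\max_{s,s'}|g\,(s-s')|_1$. In particular,
$\|\nabla h_t\|_1\asymp\ee(t)$.

\begin{thm}\label{thm:coupling}
On a bipartite Cayley graph, $D_\infty\lesssim1+\sum_t\ee(t)^3$ for all rotor
sequences. In particular, the lamplighter group $\Z_2\wr\Z$ has a Cayley graph
with bounded discrepancy.
\end{thm}

\begin{proof}
The element $1-\mu^2$ is the average of $\frac12(s-s')(s^{-1}-s'^{-1})$ over all
$s,s'\in S$. Let $t\ge2$, $n:=\lfloor(t-2)/3\rfloor$ and $s_1,s_2\in S$. Then
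$-g_t\,(s_1-s_2)$ is the average of
\[
   \tfrac12\,\mu^{t-2-3n}\cdot\mu^n(s-s')\cdot(s^{-1}-s'^{-1})\mu^n
   \cdot\mu^n(s_1-s_2).
\]
Hence $\|\nabla g_t\|_1\lesssim\ee(n)^3$, and Theorem~\ref{thm:basic} gives the
first claim.

For the second, put a lamp on each edge of $\Z$. In one step, the walker moves to
an adjacent integer and sets the lamp on the traversed edge to either state. This
defines a $4$-regular bipartite Cayley graph of $\Z_2\wr\Z$.

Two walks started at neighbors of $o$ have positions in $\{-1,1\}$, and their
lamps agree outside $[-1,1]$. If the positions differ, let them move as mirror
images until they meet at $0$. From then on, let them make the same moves and set
the same lamp states. Let $m\ge1$ be the largest distance from $0$ reached up to
the meeting. Then $\Pr(m\ge i)\le1/i$, and the meeting takes longer than $t/2$
with probability $O(t^{-1/2})$. The walks coincide once both $m$ and $-m$ have
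been visited after the meeting. Given $m$, this takes longer than $t/2$ with
probability $O(m/\sqrt t)$. Therefore
\[
   \ee(t)\lesssim t^{-1/2}+\Ex\min(1,m/\sqrt t)\lesssim t^{-1/2}\log(t+2),
\]
and $\sum_t\ee(t)^3$ converges.
\end{proof}

A graph is called \emph{Liouville} if all its bounded harmonic functions are
constant. Cayley graphs of non-amenable groups are never Liouville
(see~\cite{KV}).

\begin{thm}\label{thm:liouville}
Let $G$ be a Cayley graph with the unique neighbor property, for instance any
Cayley graph of a left-orderable group. If $G$ is not Liouville, then
$D_\infty=\infty$ for all rotor sequences.
\end{thm}

\begin{proof}
Let $u$ be bounded, harmonic and not constant. If $u$ were constant on the
neighborhood of each vertex, then harmonicity would make it constant. So after a
translation, $u(s)\neq u(s')$ for some $s,s'\in S$. Since $u=P^tu$, we have
$\ee(t)\ge|u(s)-u(s')|/\sup|u|$ for all $t$. Hence $\|\nabla h_t\|_1\ge c>0$.

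Each $\nabla h_t$ has finite support, and $\nabla h_t\to0$ pointwise because $G$
is infinite. We can thus choose times $t_1<t_2<\cdots$ and disjoint finite sets
$B_1,B_2,\dots$ with $\sum_{x\in B_i}|\nabla h_{t_i}|(x)\ge c/2$. The claim
follows from \eqref{eq:sup} and Theorem~\ref{thm:basic}.
\end{proof}

This extends the unboundedness proved in \cite{CDFS} for regular trees to all
Cayley graphs of free groups of rank at least two, of orientable surface groups
of genus at least two, and of all other non-amenable left-orderable groups.

\medskip\noindent\emph{Remark.}
The converse of Theorem~\ref{thm:liouville} is false. Consider the left-orderable
group $\Z\wr\Z^2$, where a step either moves the walker in $\Z^2$ or changes the
integer lamp at its position by $\pm1$. This Cayley graph is Liouville, as its
entropy grows sublinearly~\cite{Erschler,KV}.

Up to time $t$, the lamp at the origin is changed $N$ times, where
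$\Ex N=O(\log t)$. Start two walks with this lamp at $1$ and at $-1$, and test
whether it is positive at time $t$. This gives
$\ee(t)\gtrsim\Ex(N+1)^{-1/2}\gtrsim(\log t)^{-1/2}$.

With probability $1-O(1/t)$, at least $t/4$ steps change a lamp, and no site of
$\Z^2$ is occupied for more than $O(\log^2t)$ steps. Given the sites of these
changes, the lamps concerned are non-zero independently with probability at least
$1/2$. So $|X_t|\ge ct/\log^2t$ with probability $1-O(1/t)$. Hence all but
$O(1/t)$ of $\|\nabla h_t\|_1$ comes from the annulus
$ct/\log^2t-1\le|x|\le t+1$. For $t_i=(i!)^3$ and large $i$, these annuli are
disjoint. Now \eqref{eq:sup} and Theorem~\ref{thm:basic} give
$D_\infty=\infty$, because $\sum_i(i\log i)^{-1/2}$ diverges.

\section{Conclusion}

The constant error of the Propp machine was discovered on the grids, but it does
not depend on their structure. It holds on every admissible graph that satisfies
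the growth condition \eqref{eq:test}, whatever the rotor sequences are. The trees
$G_\psi$ show that this condition is sharp. For stretched exponential growth the
critical exponent is $2/3$. Beyond it, the worst discrepancy on graphs of bounded
degree grows as a power of the time, up to the order $\sqrt T$ known from regular
trees.

On graphs of bounded degree with the unique neighbor property, the discrepancy is
of the same order as $S_T$, a quantity that involves only the random walk. Among
Cayley graphs of left-orderable groups, bounded discrepancy follows from
polynomial growth and implies the Liouville property, but it does not follow from
the latter. The lamplighter group shows that it is compatible with exponential
growth.

Our description is not complete. All our lower bounds use the unique neighbor
property, and we do not know whether $D_T\asymp S_T$ holds without it. In
particular, we have not shown that every non-amenable Cayley graph has unbounded
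discrepancy. We also do not know whether bounded discrepancy on a Cayley graph
can depend on the generating set.

\begin{thebibliography}{99}
\small

\bibitem{AB} H.~Akbari and P.~Berenbrink. Parallel rotor walks on finite graphs
and applications in discrete load balancing. In \emph{Proc.\ 25th ACM SPAA},
2013.

\bibitem{BKKMU} P.~Berenbrink, R.~Klasing, A.~Kosowski, F.~Mallmann-Trenn and
P.~Uzna\'nski. Improved analysis of deterministic load-balancing schemes.
\emph{ACM Trans.\ Algorithms} 15, 2019.

\bibitem{Blunck} S.~Blunck. Analyticity and discrete maximal regularity on
$L_p$-spaces. \emph{J.\ Funct.\ Anal.} 183, 2001.

\bibitem{Bonami} A.~Bonami. \'Etude des coefficients de Fourier des fonctions de
$L^p(G)$. \emph{Ann.\ Inst.\ Fourier} 20, 1970.

\bibitem{CDFS} J.~Cooper, B.~Doerr, T.~Friedrich and J.~Spencer. Deterministic
random walks on regular trees. \emph{Random Structures Algorithms} 37, 2010.

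\bibitem{CDST} J.~Cooper, B.~Doerr, J.~Spencer and G.~Tardos. Deterministic
random walks on the integers. \emph{European J.\ Combin.} 28, 2007.

\bibitem{CS} J.~Cooper and J.~Spencer. Simulating a random walk with constant
error. \emph{Combin.\ Probab.\ Comput.} 15, 2006.

\bibitem{DF} B.~Doerr and T.~Friedrich. Deterministic random walks on the
two-dimensional grid. \emph{Combin.\ Probab.\ Comput.} 18, 2009.
arXiv:math/0703453.

\bibitem{Dungey} N.~Dungey. A Littlewood--Paley--Stein estimate on graphs and
groups. \emph{Studia Math.} 189, 2008.

\bibitem{Erschler} A.~Erschler. On drift and entropy growth for random walks on
groups. \emph{Ann.\ Probab.} 31, 2003.

\bibitem{FGS} T.~Friedrich, M.~Gairing and T.~Sauerwald. Quasirandom load
balancing. \emph{SIAM J.\ Comput.} 41, 2012.

\bibitem{HP} A.~E.~Holroyd and J.~Propp. Rotor walks and Markov chains. In
\emph{Algorithmic Probability and Combinatorics}, Contemp.\ Math.\ 520, 2010.

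\bibitem{KV} V.~A.~Kaimanovich and A.~M.~Vershik. Random walks on discrete
groups: boundary and entropy. \emph{Ann.\ Probab.} 11, 1983.

\bibitem{KKM} S.~Kijima, K.~Koga and K.~Makino. Deterministic random walks on
finite graphs. \emph{Random Structures Algorithms} 46, 2015.

\bibitem{LiPe} V.~A.~Liskevich and M.~A.~Perelmuter. Analyticity of submarkovian
semigroups. \emph{Proc.\ Amer.\ Math.\ Soc.} 123, 1995.

\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}.
Cambridge University Press, 2016.

\bibitem{RSW} Y.~Rabani, A.~Sinclair and R.~Wanka. Local divergence of Markov
chains and the analysis of iterative load-balancing schemes. In \emph{Proc.\ 39th
IEEE FOCS}, 1998.

\bibitem{RX} \'E.~Ricard and Q.~Xu. A noncommutative martingale convexity
inequality. \emph{Ann.\ Probab.} 44, 2016.

\bibitem{SYKY} T.~Shiraga, Y.~Yamauchi, S.~Kijima and M.~Yamashita. Deterministic
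random walks for rapidly mixing chains. \emph{SIAM J.\ Discrete Math.} 32, 2018.

\bibitem{Stein} E.~M.~Stein. \emph{Topics in Harmonic Analysis Related to the
Littlewood--Paley Theory}. Princeton University Press, 1970.

\end{thebibliography}

\end{document}
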